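\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EXP}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\IND}[1]{\mathbf{1}_{#1}}

\begin{document}
\title{\Large The Sharp Range of Non-uniqueness and a Critical Curve for the Mean Flow Equation of the Athreya-Aldous-Shields Cascade}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\alpha$-Riccati equation $u'(t)=-u(t)+u^2(\alpha t)$ is the mean flow equation of the Athreya-Aldous-Shields cascade. For $\alpha>1$ and initial data $u_0$ in a certain bounded interval, Dascaliuc, Pham, Thomann and Waymire constructed, for each $\lambda>0$, a solution with $1-u(t)\sim\lambda t^{-\log_\alpha2}$. We find all real pairs $(u_0,\lambda)$ for which such a solution exists. They form the region on one side of a convex critical curve, with exactly one solution on the curve and at least two inside the region. It follows that the Cauchy problem has no solution, one solution, or infinitely many, according as $u_0$ is above, at, or below a threshold $R_\alpha$. We give a variational formula for $R_\alpha$ and locate it within $9/16$ for every $\alpha>1$. We also determine when the associated stochastic solution processes are integrable, and classify all solutions that approach $1$ at least at this algebraic rate.
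\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}
For a parameter $\alpha>1$, the \emph{$\alpha$-Riccati equation}
\begin{equation}\label{ricc}
u'(t)=-u(t)+u^2(\alpha t),\qquad u(0)=u_0,
\end{equation}
determines the slope of $u$ from a future value, so the usual theory of the Cauchy problem does not apply. By a \emph{solution} we mean a real-valued $u\in C^1[0,\infty)$ satisfying \eqref{ricc}, with no condition on its sign or growth. The integral form is
\begin{equation}\label{mild}
u(t)=e^{-t}u_0+\int_0^te^{-(t-s)}u^2(\alpha s)\,ds,\qquad t\ge0.
\end{equation}
The linearization about $u\equiv1$ is the pantograph equation $y'(t)=-y(t)+2y(\alpha t)$, analyzed by Kato and McLeod \cite{KM}. Its natural decay exponent is
\[
\gamma=\log_\alpha2 .
\]
The nonlinear equation arose in Athreya's work on discounted branching random walks \cite{A}, and the underlying branching process was also studied by Aldous and Shields \cite{AS}. Dascaliuc, Thomann and Waymire \cite{DTW} treated \eqref{ricc} as a model for the stochastic cascade that Le Jan and Sznitman \cite{LS} associated with the Navier-Stokes equations.

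The \emph{Athreya-Aldous-Shields (AAS) cascade} is defined on the binary tree $\T=\bigcup_{n\ge0}\{1,2\}^n$, with root $\theta$ and set of rays $\partial\T=\{1,2\}^{\mathbb N}$. Let $T_\nu$, $\nu\in\T$, be independent mean-one exponential random variables. The birth and death times of a particle $\nu$, and the lifetime of a ray $\xi$, are
\[
B_\nu=\sum_{j<|\nu|}\alpha^{-j}T_{\nu|j},\qquad \Theta_\nu=B_\nu+\alpha^{-|\nu|}T_\nu,\qquad \Theta_\xi=\sum_{j=0}^\infty\alpha^{-j}T_{\xi|j},
\]
where $\nu|j$ denotes truncation at length $j$. A \emph{solution process} for $u_0$ is a jointly measurable function $X$ of time and of these variables such that, for each $t>0$, almost surely
\begin{equation}\label{recursion}
X(t)=\begin{cases}u_0&\text{if }T_\theta\ge t,\\ X^{(1)}(\alpha(t-T_\theta))\,X^{(2)}(\alpha(t-T_\theta))&\text{if }T_\theta<t.\end{cases}
\end{equation}
Here $X^{(j)}$ is the same function evaluated on the subtree rooted at $j$. If $X$ is \emph{integrable}, meaning $\EXP|X(t)|<\infty$ for all $t>0$, then $\EXP X$ solves \eqref{mild}.

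It is shown in \cite{DTW} (see also \cite{Err}) that solutions exist for $0\le u_0\le1$ and for $0\le u_0<(2\alpha-1)/4$, and that they do not exist for $u_0>2\alpha-1$. Say that $u$ has \emph{rate} $\lambda\in\R$ if
\begin{equation}\label{rate}
\lim_{t\to\infty}\frac{1-u(t)}{t^{-\gamma}}=\lambda .
\end{equation}
The main theorem of Dascaliuc, Pham, Thomann and Waymire \cite{DPTW} concerns initial data in
\[
D_\alpha=\begin{cases}[0,1]&\text{if }1<\alpha\le\alpha_0\approx3.254,\\[2pt] \Big[0,\dfrac{4\alpha^3-14\alpha^2+20\alpha-5}{4(\alpha-1)(2\alpha-1)}\Big)&\text{if }\alpha>\alpha_0 .\end{cases}
\]
For $u_0\in D_\alpha$, it provides a strictly decreasing family of positive solutions $u_\lambda$, $\lambda>0$, where $u_\lambda$ has rate $\lambda$ and is the mean of a solution process. Hale, Thomann and Weideman \cite{HTW} study the case $u_0=1$ numerically, and point out that existence or uniqueness is undecided in several regions of the $(\alpha,u_0)$-plane. Our first result decides both, and finds all the rates that occur, for every $\alpha>1$ and every real $u_0$.

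\begin{thm}\label{main}
Let $\alpha>1$. There exist a number $R_\alpha>1$ and a continuous, convex, strictly increasing function $\Lambda:(-\infty,R_\alpha)\to\R$, with $\Lambda(u_0)\to\infty$ as $u_0\uparrow R_\alpha$, having the following properties.
\begin{enumerate}[(i)]
\item If $u_0>R_\alpha$, then \eqref{ricc} has no solution. If $u_0=R_\alpha$, it has exactly one solution, and this solution is $O(e^{-t})$.
\item If $u_0<R_\alpha$ and $\lambda\in\R$, the number of solutions with rate $\lambda$ is zero for $\lambda<\Lambda(u_0)$, one for $\lambda=\Lambda(u_0)$, and finite but at least two for $\lambda>\Lambda(u_0)$.
\item The set of $u_0$ for which every rate $\lambda>0$ occurs is $(-\infty,r_\alpha]$, where $\Lambda(r_\alpha)=0$. One has $r_2=1$, and $r_\alpha>1$ for all $\alpha\ne2$.
\end{enumerate}
\end{thm}

Thus there is a continuum of solutions whenever there is one at all, except at the single value $u_0=R_\alpha$. By (iii), $D_\alpha\subset[0,r_\alpha]$, with equality only at $\alpha=2$. Negative data, the data in $(1,R_\alpha)$ for $\alpha\le\alpha_0$, negative rates, and the second solution at each rate all lie outside the theorem of \cite{DPTW}.

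The stochastic assertions of that theorem also extend to their full range. Let $N(t)$ be the number of $\nu$ with $B_\nu<t\le\Theta_\nu$, let $\K=\{\Theta_\xi:\xi\in\partial\T\}$, and let $\mu$ be the uniform probability measure on $\partial\T$. With $0^0=1$, put
\begin{equation}\label{Xdef}
W(t)=\int_{\{\xi:\,\Theta_\xi<t\}}\frac{\mu(d\xi)}{(t-\Theta_\xi)^\gamma},\qquad
X_{u_0,\lambda}(t)=\begin{cases}u_0^{N(t)}e^{-\lambda W(t)}&\text{if }t\notin\K,\\0&\text{if }t\in\K.\end{cases}
\end{equation}

\begin{thm}\label{process}
Let $\alpha>1$ and $u_0,\lambda\in\R$. Then $X_{u_0,\lambda}$ is a solution process for $u_0$, and:
\begin{enumerate}[(i)]
\item It is integrable if and only if $|u_0|<R_\alpha$ and $\lambda\ge\Lambda(|u_0|)$. In that case $u_\lambda=\EXP X_{u_0,\lambda}$ is a solution with rate $\lambda$.
\item If $0\le u_0<R_\alpha$ and $\lambda\ge\Lambda(u_0)$, then $u_\lambda$ is the smallest solution with rate $\lambda$. Moreover, $0<u_\lambda(t)<u_{\lambda'}(t)$ for $t>0$ and $\Lambda(u_0)\le\lambda'<\lambda$.
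\item If $|u_0|>R_\alpha$, no solution process for $u_0$ is integrable.
\end{enumerate}
\end{thm}

In particular, the solutions with $u_0<-R_\alpha$ are not means of solution processes. The two thresholds in Theorem~\ref{main} are given by explicit minimization problems.

\begin{thm}\label{variational}
Let $\alpha>1$, and let $\Psi$ be the set of positive $\psi\in C^1[0,\infty)$ with $\psi(0)=1$ and $\psi(t)=o(e^t)$. Then
\[
R_\alpha=\min_{\psi\in\Psi}\frac\alpha4\int_0^\infty\frac{(\psi(t)-\psi'(t))^2}{\psi(t/\alpha)}\,dt,\qquad
r_\alpha=1+\min_{\psi\in\Psi}\frac\alpha4\int_0^\infty\frac{\big(\psi(t)-\psi'(t)-\frac2\alpha\psi(t/\alpha)\big)^2}{\psi(t/\alpha)}\,dt .
\]
Moreover,
\begin{equation}\label{bounds}
\max\Big\{1,\frac{2\alpha-1}4\Big\}<R_\alpha<\frac{\alpha^2}{2\alpha-1}.
\end{equation}
\end{thm}

The two sides of \eqref{bounds} differ by at most $9/16$. Hence $R_\alpha=\alpha/2+O(1)$ as $\alpha\to\infty$, whereas the bounds of \cite{DTW} leave a factor of four.

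Finally, the limit in \eqref{rate} need not exist. Let $\PP$ be the Banach space of $\lambda\in L^\infty(0,\infty)$ with $\lambda(\alpha t)=\lambda(t)$ a.e. A function $u$ with $1-u=O(t^{-\gamma})$ has \emph{profile} $\lambda\in\PP$ if
\[
(\alpha^nt)^\gamma\big(1-u(\alpha^nt)\big)\longrightarrow\lambda(t)\quad\text{in }L^1(1,\alpha)\text{ as }n\to\infty .
\]

\begin{thm}\label{profiles}
Let $\alpha>1$.
\begin{enumerate}[(i)]
\item Every solution with $1-u=O(t^{-\gamma})$ has a profile $\lambda\in\PP$. If $\lambda$ is continuous, then $t^\gamma(1-u(t))-\lambda(t)\to0$ as $t\to\infty$.
\item There is a continuous function $R:\PP\to[-\infty,R_\alpha)$ such that the number of solutions with initial value $u_0$ and profile $\lambda$ is zero for $u_0>R(\lambda)$, one for $u_0=R(\lambda)$, and finite but at least two for $u_0<R(\lambda)$.
\item $R$ is concave and nondecreasing, and strictly so where it is finite. Also, $R(\lambda)\to R_\alpha$ as the constant $\lambda$ tends to $\infty$.
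\end{enumerate}
\end{thm}

So for each $u_0<R_\alpha$, the profiles that occur form a convex set with nonempty interior in an infinite-dimensional space. We do not determine the exact number of solutions when $u_0<R(\lambda)$, and we do not list all the other possible behaviors at infinity.

The proofs are self-contained, but several ideas have earlier sources. A threshold with a unique extremal solution is familiar from elliptic equations with a convex nonlinearity \cite{BCMR,M}, and the averaging step in Proposition~\ref{comparison} follows Martel's uniqueness argument \cite{M}. Log-periodic profiles, and the fact that $o(t^{-\gamma})$ decay forces exponential decay, are due to Kato and McLeod \cite{KM} in the linear case. The latter fact is proved for $1-u$ in \cite[Appendix B]{DPTW}. The supersolution $\exp(-\lambda t^{-\gamma})$ comes from \cite{A}. On the event that every ray ends before $t$, the functional $W(t)$ appears as a limit in \cite[Section 7.1]{DPTW}. The upper bound in \eqref{bounds} is a test function argument in the manner of Kaplan \cite{Ka}.

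The paper is organized as follows. Section~\ref{shooting} solves the equation backward from infinity, which sorts all solutions into one-parameter families. Section~\ref{compsec} proves a comparison principle, valid for data of either sign, for the largest initial value in a family. Section~\ref{tails} identifies the families with algebraic tails. Theorems~\ref{main} and~\ref{profiles} are proved in Section~\ref{proofs}, Theorem~\ref{process} in Section~\ref{stoch}, and Theorem~\ref{variational} in Section~\ref{dual}.

\section{Tail classes and shooting from infinity}\label{shooting}
Throughout, $\alpha>1$ is fixed, and $O(\cdot)$ and $o(\cdot)$ refer to $t\to\infty$ unless otherwise indicated. Write
\[
\D w(t)=w'(t)+w(t)-w^2(\alpha t).
\]
We repeatedly use the fact that $e^tw(t)$ is nondecreasing when $\D w\ge0$.

\begin{lem}\label{apriori}
For each $B\ge0$ there is $K=K(\alpha,B)$ such that every solution with $u(0)\ge-B$ satisfies $|u|\le K$.
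\end{lem}
\begin{proof}
We have $u(t)\ge-Be^{-t}$. Let $\kappa=\int_0^1e^{-(1-s)-2\alpha s}ds$. If $u(t)=A\ge0$, then $u(t+\alpha s)\ge Ae^{-\alpha s}$ for $s\ge0$, so
\[
u(t/\alpha+1)=e^{-1}u(t/\alpha)+\int_0^1e^{-(1-s)}u^2(t+\alpha s)\,ds\ge\kappa A^2-B .
\]
Choose $K>B$ such that $\kappa A^2-B\ge2A$ for $A\ge K$. If $u(t_0)>K$, then $u(t_n)\ge2^nK$ along the convergent sequence $t_{n+1}=t_n/\alpha+1$. This contradicts continuity.
\end{proof}

A \emph{trajectory} is a function $u\in C^1(0,\infty)$ that is bounded on $[1,\infty)$ and satisfies $\D u=0$. Then
\begin{equation}\label{back}
e^tu(t)=e^\tau u(\tau)-\int_t^\tau e^su^2(\alpha s)\,ds,\qquad0<t\le\tau .
\end{equation}
Using this formula successively on the intervals $[\tau\alpha^{-k-1},\tau\alpha^{-k}]$, $k\ge0$, one extends any bounded solution of $\D u=0$ on $[\tau,\infty)$ to a unique trajectory. Every trajectory has a limit
\[
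u(0):=\lim_{t\downarrow0}u(t)=\inf_{t>0}e^tu(t)\in[-\infty,\infty).
\]
By Lemma~\ref{apriori}, the solutions are exactly the trajectories with $u(0)>-\infty$.

The \emph{tail class} $[v]$ of a trajectory $v$ is the set of trajectories $u$ with $u-v=O(e^{-t})$. We say that $v_n\to v$ \emph{boundedly} if, on some half-line $[t_0,\infty)$, the $v_n$ are uniformly bounded and converge pointwise to $v$.

\begin{lem}\label{line}
Let $v$ and $v_n$ be trajectories, with $v_n\to v$ boundedly.
\begin{enumerate}[(i)]
\item For each $c\in\R$ there is a unique trajectory $v^c$ with $e^t(v^c-v)\to c$, and $[v]=\{v^c:c\in\R\}$.
\item If $c_n\to c$, then $v_n^{c_n}(t)\to v^c(t)$ for each $t\ge0$. At $t=0$ the convergence is in $[-\infty,\infty)$.
\item If $|c_n|\to\infty$, then $v_n^{c_n}(0)\to-\infty$.
\item The function $c\mapsto v^c(0)$ is real analytic on the set where it is finite.
\end{enumerate}
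\end{lem}
\begin{proof}
(i) In terms of $Y=e^t(u-v)$, the equation $\D u=0$ reads
\begin{equation}\label{Yprime}
Y'(t)=e^{(1-\alpha)t}\,(u+v)(\alpha t)\,Y(\alpha t).
\end{equation}
If $u\in[v]$, then $Y'$ is integrable at infinity, so $Y$ has a limit $c$ and
\begin{equation}\label{Yint}
Y(t)=c-\int_t^\infty e^{(1-\alpha)s}\big(2v(\alpha s)+e^{-\alpha s}Y(\alpha s)\big)Y(\alpha s)\,ds .
\end{equation}
Fix $M\ge|c|+1$. If $T$ is large in terms of $M$ and a bound for $v$, the right side maps the ball of radius $M$ in $C_b[T,\infty)$ to itself, with Lipschitz constant at most $1/2$. This gives existence. It also gives uniqueness, since $M$ is arbitrary.

(ii) Put $u_n=v_n^{c_n}$ and $u=v^c$. The same $M$ and $T$ work for all $n$. Let $\Gamma_n$ and $\Gamma$ be the contractions, with fixed points $Y_n$ and $Y$. By dominated convergence,
\[
\|Y_n-Y\|_\infty\le2\|\Gamma_nY-\Gamma Y\|_\infty\to0 .
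\]
So $u_n\to u$ boundedly, and by \eqref{back} the convergence is locally uniform on $(0,\infty)$. Since $u_n(0)\le e^\tau u_n(\tau)$ for all $\tau>0$, we get $\limsup u_n(0)\le u(0)$. This settles the case $u(0)=-\infty$.

Otherwise $|u|\le A$ on $[0,\infty)$ for some $A$. Choose $\tau>0$ with $e^\tau\big(A+1+\tau(A+2)^2\big)\le A+2$. For large $n$ we have $|u_n|\le A+1$ on $[\tau,\alpha\tau]$. By \eqref{back} and induction on $k$, $|u_n|\le A+2$ on $[\tau\alpha^{-k},\alpha\tau]$ for every $k$. Dominated convergence in \eqref{back} at $t=0$ now gives $u_n(0)\to u(0)$.

(iii) Suppose that $u_n(0)\ge-B$ along a subsequence. By Lemma~\ref{apriori}, $|u_n|,|v_n|\le K$ on $[t_0,\infty)$ for some $K$. Choose $T\ge t_0$ with
\begin{equation}\label{Tchoice}
2K\int_T^\infty e^{(1-\alpha)s}ds\le\tfrac12 .
\end{equation}
By \eqref{Yprime}, the supremum norm on $[T,\infty)$ satisfies $\|Y_n\|\le|Y_n(T)|+\frac12\|Y_n\|$. Hence $|c_n|\le\|Y_n\|\le4Ke^T$, a contradiction.

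(iv) The contraction \eqref{Yint} and the extension \eqref{back} also work for complex $c$. They yield $v^c(t)$, jointly continuous in $c$ and $t>0$ and holomorphic in $c$. If $c_0$ is real and $v^{c_0}(0)$ is finite, the induction in (ii) bounds $v^c$ on $(0,\alpha\tau]$, uniformly for complex $c$ near $c_0$. Then \eqref{back} at $t=0$ shows that $v^c(0)$ is holomorphic near $c_0$.
\end{proof}

Define
\[
\M[v]=\sup\{u(0):u\in[v]\}.
\]

\begin{prop}\label{range}
The supremum $\M[v]\in[-\infty,\infty)$ is attained. Each real $u_0<\M[v]$ is the initial value of finitely many, and at least two, members of $[v]$. If $v_n\to v$ boundedly, then $\M[v_n]\to\M[v]$.
\end{prop}
\begin{proof}
By Lemma~\ref{line}, $f(c)=v^c(0)$ is continuous from $\R$ to $[-\infty,\infty)$ and tends to $-\infty$ as $|c|\to\infty$. So it has a maximum, and it takes each smaller real value on both sides of a maximizer. On each component of $\{f>-\infty\}$, $f$ is analytic and tends to $-\infty$ at both ends. The compact set $\{f=u_0\}$ is therefore discrete, hence finite.

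Lemma~\ref{line}(ii) gives $\liminf\M[v_n]\ge\M[v]$. For the opposite inequality, take maximizers $c_n$ for $v_n$. Apply part (ii) of that lemma to convergent subsequences, and part (iii) to subsequences with $|c_n|\to\infty$.
\end{proof}

\section{A comparison principle and extremal solutions}\label{compsec}
A \emph{supersolution} is a bounded $w\in C^1[0,\infty)$ with $\D w\ge0$. Supersolutions form a convex set, because for $0\le p\le1$,
\begin{equation}\label{convex}
\D\big((1-p)w_1+pw_2\big)=(1-p)\D w_1+p\,\D w_2+p(1-p)(w_1-w_2)^2(\alpha t).
\end{equation}

\begin{lem}\label{strong}
Let $u$ be a trajectory, $w$ a supersolution, and $a\ge0$. If $0\le u\le w$ on $[a,\infty)$, then either $u=w$ on $[a,\infty)$ or $u<w$ on $(a,\infty)$.
\end{lem}
\begin{proof}
Let $d=w-u$. On $(a,\infty)$ we have $(e^td)'\ge e^t(w^2-u^2)(\alpha t)\ge0$. Suppose that $t_1=\inf\{t\ge a:d(t)>0\}$ is finite. Then $d>0$ on $(t_1,\infty)$. So $(e^td)'>0$, and hence $d>0$, for $t>\max\{a,t_1/\alpha\}$. This forces $t_1=a$.
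\end{proof}

\begin{lem}\label{iteration}
Let $v$ be a trajectory and $w$ a supersolution with $v\le w+O(e^{-t})$. If $a\ge0$ and $0\le b\le w(a)$, there is $u\in[v]$ with $u(a)=b$ and $0\le u\le w$ on $[a,\infty)$.
\end{lem}
\begin{proof}
For $t\ge a$, let
\[
Fz(t)=e^{-(t-a)}b+\int_a^te^{-(t-s)}z^2(\alpha s)\,ds .
\]
This operator preserves the order of nonnegative functions. On $[a,\infty)$ we have $w\ge0$ and $Fw\le w$. Let $K$ bound $|v|$ and $|w|$ on $[1,\infty)$, and choose $T\ge\max\{a,1\}$ satisfying \eqref{Tchoice}. Since $e^tv$ is nondecreasing, there is $M\ge4Ke^T$ with
\[
-Me^{-t}\le v(t)\le w(t)+Me^{-t},\qquad t\ge T .
\]
Let $\mathcal Z$ be the set of Borel functions $z$ on $[a,\infty)$ such that $0\le z\le w$, and $|z-v|\le Me^{-t}$ on $[T,\infty)$. For $z\in\mathcal Z$ and $t\ge T$,
\[
e^t|Fz-v|(t)\le e^T|Fz-v|(T)+2KM\int_T^te^{(1-\alpha)s}ds\le2Ke^T+\tfrac12M\le M .
\]
Thus $F\mathcal Z\subset\mathcal Z$. The set $\mathcal Z$ has the least element $z_0=(v-Me^{-t})^+\IND{[T,\infty)}$. So $F^nz_0$ increases to a fixed point $u\in\mathcal Z$. It is $C^1$ and satisfies $\D u=0$ on $[a,\infty)$, and it extends to the required trajectory.
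\end{proof}

The next result holds for initial values of either sign, although $u\mapsto u^2$ is not monotone.

\begin{prop}\label{comparison}
Let $v$ be a trajectory and $w$ a supersolution with $v\le w+O(e^{-t})$. Then $\M[v]\ge w(0)$, and the inequality is strict unless $w\in[v]$.
\end{prop}
\begin{proof}
$\bullet$ \emph{The case $w(0)\ge0$.} Lemma~\ref{iteration} gives $u\in[v]$ with $u(0)=w(0)$ and $0\le u\le w$. Thus $\M[v]\ge w(0)$.

Suppose that $w\notin[v]$. Then $u<w$ on $(0,\infty)$ by Lemma~\ref{strong}. By \eqref{convex}, $\bar w=(u+w)/2$ satisfies $\D\bar w>0$ on $(0,\infty)$. Let $M=4\sup\bar w+4$. Choose a compactly supported $\chi\in C^1[0,\infty)$ with $0\le\chi\le2$ and $\chi(t)=1+Mt$ for $t\le1/(2M)$. For $0<\epsilon\le1$,
\[
\D(\bar w+\epsilon\chi)=\D\bar w+\epsilon\big[\chi'+\chi-2\bar w(\alpha t)\chi(\alpha t)-\epsilon\chi^2(\alpha t)\big].
\]
The bracket is nonnegative on $[0,1/(2M)]$. It is bounded, and vanishes outside a compact set, uniformly in $\epsilon$. Hence $\bar w+\epsilon\chi$ is a supersolution for small $\epsilon$. It lies above $u\in[v]$, so the inequality already proved gives $\M[v]\ge w(0)+\epsilon$.

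$\bullet$ \emph{The case $w(0)<0$.} Suppose first that $w<0$ everywhere. Then $e^tv$ is nondecreasing and bounded above, so $0\in[v]$ and $\M[v]\ge0>w(0)$.

Otherwise let $a>0$ be the first zero of $w$. Lemma~\ref{iteration} gives $u\in[v]$ with $u(a)=0$ and $0\le u\le w$ on $[a,\infty)$. Both functions are nonpositive on $(0,a]$, where
\begin{equation}\label{absolute}
e^t\big(|w(t)|-|u(t)|\big)=\int_t^ae^s\big[\D w(s)+w^2(\alpha s)-u^2(\alpha s)\big]ds .
\end{equation}
By induction on $k$, we obtain $|u|\le|w|$ on $[a\alpha^{-k},\infty)$ for every $k$. Therefore $\M[v]\ge u(0)\ge w(0)$.

If $\M[v]=w(0)$, then \eqref{absolute} at $t=0$ shows that $u^2=w^2$ on $(0,\alpha a)$. The signs agree, so $u=w$ there. Lemma~\ref{strong} then gives $w=u\in[v]$.
\end{proof}

\begin{cor}\label{extremal}
If $\M[v]$ is finite, exactly one member of $[v]$ has initial value $\M[v]$. If $[v]\ne[0]$, then $\M[v]<\M[0]$.
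\end{cor}
\begin{proof}
Let $u_1,u_2\in[v]$ have initial value $\M[v]$. Their average is a supersolution, and it belongs to $[v]$ by Proposition~\ref{comparison}. Then \eqref{convex} gives $u_1=u_2$.

For the second claim we may assume that $\M[v]$ is finite, since $\M[0]\ge0$. As $u_1\ge u_1(0)e^{-t}$, Proposition~\ref{comparison} applies to the trajectory $0$ and the supersolution $u_1$.
\end{proof}

\section{The pantograph equation and algebraic tails}\label{tails}
We now show that the tail classes with $1-u=O(t^{-\gamma})$ are in bijection with $\PP$.

\subsection{Approximate solutions of the pantograph equation}
Let $T_0,T_1,\dots$ be independent mean-one exponential random variables. Denote by $e_j$ the density of $\alpha^{-j}T_j$, and by $g_n$ the density of $\sum_{j<n}\alpha^{-j}T_j$, for $1\le n\le\infty$. Put $g=g_\infty$. With $Z_n=\sum_{1\le j<n}\alpha^{-j}T_j$, one has $g_n(t)=e^{-t}\,\EXP[e^{Z_n};Z_n\le t]$. Therefore
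\begin{equation}\label{gbound}
0\le g_n(t)\le C_\alpha e^{-t}\IND{[0,\infty)}(t),\qquad C_\alpha=\prod_{j\ge1}(1-\alpha^{-j})^{-1},
\end{equation}
and $g_n\to g$ in $L^1$ by dominated convergence. Since $g=e_0*\big(\alpha g(\alpha\,\cdot)\big)$, we have $g\in C^1(\R)$ and
\begin{equation}\label{geq}
g'(t)+g(t)=\alpha g(\alpha t),\qquad g(0)=0 .
\end{equation}
For $\lambda\in\PP$, define
\[
\phi_\lambda(t)=t^{-\gamma}\lambda(t),\qquad\eta_\lambda=g*\big(\phi_\lambda\IND{[1,\infty)}\big).
\]
Note that $2\phi_\lambda(\alpha t)=\phi_\lambda(t)$, and that $\lambda\mapsto\eta_\lambda$ is linear and order preserving. By \eqref{geq} and a change of variables,
\[
h_\lambda(t):=\eta_\lambda'(t)+\eta_\lambda(t)-2\eta_\lambda(\alpha t)=-\int_{1/\alpha}^1\alpha g(\alpha(t-s))\phi_\lambda(s)\,ds .
\]
Hence, with $C$ depending only on $\alpha$,
\begin{equation}\label{etabound}
|\eta_\lambda(t)|\le C\|\lambda\|t^{-\gamma},\qquad|h_\lambda(t)|\le C\|\lambda\|e^{-\alpha t},\qquad t\ge1 .
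\end{equation}
For $1\le t\le\alpha$, we also have
\[
2^n\eta_\lambda(\alpha^nt)=\int_0^{\alpha^nt-1}g(s)\,\phi_\lambda(t-\alpha^{-n}s)\,ds .
\]
The range $s>\alpha^n/2$ contributes at most $C\|\lambda\|2^ne^{-\alpha^n/2}$. By continuity of translations,
\begin{equation}\label{etalimit}
2^n\eta_\lambda(\alpha^n\,\cdot)\to\phi_\lambda\quad\text{in }L^1(1,\alpha),\text{ and uniformly on $[1,\alpha]$ if $\lambda$ is continuous.}
\end{equation}

\begin{lem}\label{germ}
For each $B>0$ there are $T\ge1$ and trajectories $v_\lambda$, for $\lambda\in\PP$ with $\|\lambda\|\le B$, such that $1-v_\lambda=\eta_\lambda+O(t^{-2\gamma})$ and $\lambda\mapsto v_\lambda$ is continuous into $C_b[T,\infty)$.
\end{lem}
\begin{proof}
The function $1-\eta_\lambda-z$ solves the equation on $[T,\infty)$ if
\[
z(t)=\int_T^te^{-(t-s)}\big[2z(\alpha s)-(\eta_\lambda+z)^2(\alpha s)-h_\lambda(s)\big]ds .
\]
We use the norm $\sup_{t\ge T}t^{2\gamma}|z(t)|$ on continuous functions, with $T\ge\max\{1,8\gamma\}$. Since $(e^ss^{-2\gamma})'\ge\frac34e^ss^{-2\gamma}$ for $s\ge T$, integration against $e^{-(t-s)}$ has norm at most $4/3$. The map $z\mapsto2z(\alpha\,\cdot)$ has norm at most $2\alpha^{-2\gamma}=1/2$. By \eqref{etabound}, $\eta_\lambda^2(\alpha\,\cdot)+h_\lambda$ has norm at most some $C_1$, independent of $T$ and of $\lambda$ with $\|\lambda\|\le B$.

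On the ball of radius $6C_1$, the map $z\mapsto(2\eta_\lambda z+z^2)(\alpha\,\cdot)$ has Lipschitz constant at most $C_2T^{-\gamma}$. This is at most $1/16$ for large $T$. The right side is then a contraction of that ball with constant $3/4$. It depends continuously on $\lambda$, and so does its fixed point.
\end{proof}

\subsection{Rigidity and classification}

\begin{lem}\label{barrier}
Let $v$ be a trajectory with $1-v=O(t^{-\gamma})$, and let $w\in C^1(0,\infty)$ satisfy $\D w\ge0$. If $v\le w+o(t^{-\gamma})$, then $v\le w+O(e^{-t})$.
\end{lem}
\begin{proof}
Let $d=v-w$ and $\mathcal Lz(t)=z'(t)+z(t)-2v(\alpha t)z(\alpha t)$. Since $v^2-w^2\le2v(v-w)$, we have $\mathcal Ld\le0$. Fix $0<\epsilon<\min\{1,\gamma\}$ and $1<\beta<\alpha$. The functions $b_1=t^{-\gamma}+t^{-\gamma-\epsilon}$ and $b_2=e^{-t}-e^{-\beta t}$ satisfy
\[
\mathcal Lb_1=(1-\alpha^{-\epsilon})t^{-\gamma-\epsilon}+O(t^{-\gamma-1}+t^{-2\gamma}),\qquad\mathcal Lb_2=(\beta-1)e^{-\beta t}+O(e^{-\alpha t}).
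\]
Choose $T>0$ such that $v$, $\mathcal Lb_1$ and $\mathcal Lb_2$ are positive on $[T,\infty)$. Then choose $M>0$ with $d(T)\le Mb_2(T)$.

Suppose that $\delta=\sup_{t\ge T}(d-Mb_2)/b_1$ is positive. Since $d\le o(t^{-\gamma})$, it is attained at some $t_1>T$. The function $z=d-Mb_2-\delta b_1$ is nonpositive on $[T,\infty)$, and $z(t_1)=z'(t_1)=0$. Hence $\mathcal Lz(t_1)\ge0$, which contradicts $\mathcal Lz<0$. Thus $d\le Mb_2$ on $[T,\infty)$.
\end{proof}

\begin{prop}\label{classification}
If $u$ is a trajectory with $1-u=O(t^{-\gamma})$, then $1-u=\eta_\lambda+O(t^{-2\gamma})$ for some $\lambda\in\PP$, and $\lambda$ is the profile of $u$. For each $\lambda\in\PP$, the trajectories with profile $\lambda$ form a single tail class, namely $[v_\lambda]$.
\end{prop}
\begin{proof}
Put $y_n(t)=2^n(1-u(\alpha^nt))$. Then $|y_n(t)|\le Ct^{-\gamma}$ on $[1,\infty)$, uniformly in $n\ge0$, and
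\begin{equation}\label{yn}
\alpha^{-n}y_n'+y_n=y_{n+1}-2^{-n-2}y_{n+1}^2,\qquad y_{n+1}(t)=2y_n(\alpha t).
\end{equation}
Let $\phi$ be a weak-$*$ limit of a subsequence of $(y_n)$ in $L^\infty(1,\infty)$. The first identity in \eqref{yn} shows that $y_{n+1}-y_n\to0$ in distributions. The second then gives $\phi(t)=2\phi(\alpha t)$ a.e. So $\phi=\phi_\lambda$ on $(1,\infty)$ for some $\lambda\in\PP$.

Let $z_n=y_n\IND{[1,\infty)}$. Solving the first identity in \eqref{yn} from $t=1$ gives
\[
z_n=e_n*\big(z_{n+1}-2^{-n-2}z_{n+1}^2\big)+\alpha^{-n}y_n(1)\,e_n(\cdot-1).
\]
By iteration,
\[
z_0=g_n*z_n+\sum_{j<n}\Big(\alpha^{-j}y_j(1)\,g_{j+1}(\cdot-1)-2^{-j-2}\,g_{j+1}*z_{j+1}^2\Big).
\]
By \eqref{gbound}, the sum is $O(t^{-2\gamma})$ uniformly in $n$. Since $g_n\to g$ in $L^1$, we have $g_n*z_n\to\eta_\lambda$ pointwise along the subsequence. Hence $1-u=\eta_\lambda+O(t^{-2\gamma})$, and $u$ has profile $\lambda$ by \eqref{etalimit}.

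In particular, two trajectories with the same profile differ by $O(t^{-2\gamma})$. Lemma~\ref{barrier}, applied in both directions, puts them in the same tail class. Conversely, every member of $[v_\lambda]$ has profile $\lambda$ by Lemma~\ref{germ} and \eqref{etalimit}.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{profiles}}\label{proofs}
Define
\[
R_\alpha=\M[0],\qquad R(\lambda)=\M[v_\lambda]\quad(\lambda\in\PP).
\]

\subsection{Proof of Theorem~\ref{profiles}}
Part (i) follows from Proposition~\ref{classification} and \eqref{etalimit}. The count in part (ii) follows from Propositions~\ref{classification} and~\ref{range} and Corollary~\ref{extremal}. The same corollary gives $R(\lambda)<R_\alpha$. Continuity of $R$ follows from Lemma~\ref{germ} and Proposition~\ref{range}.

For part (iii), we combine Lemma~\ref{barrier} with Proposition~\ref{comparison}. For any supersolution $w$ and any $\lambda\in\PP$,
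\begin{equation}\label{criterion}
w\ge1-\eta_\lambda-o(t^{-\gamma})\quad\Longrightarrow\quad R(\lambda)\ge w(0),\ \text{ strictly unless }w\in[v_\lambda].
\end{equation}
When $R(\lambda)$ is finite, let $U_\lambda$ be the solution with profile $\lambda$ and initial value $R(\lambda)$.

If $\lambda\le\lambda'$, $\lambda\ne\lambda'$ and $R(\lambda)$ is finite, then \eqref{criterion} with $w=U_\lambda$ gives $R(\lambda')>R(\lambda)$. Next, let $\lambda\ne\lambda'$ with both $R(\lambda)$ and $R(\lambda')$ finite, and let $0<p<1$. By \eqref{convex}, $w=(1-p)U_\lambda+pU_{\lambda'}$ is a supersolution but not a solution. So \eqref{criterion} gives
\[
R\big((1-p)\lambda+p\lambda'\big)>(1-p)R(\lambda)+pR(\lambda').
\]

Finally, for a constant $\lambda>0$ let $w(t)=\exp(-\lambda t^{-\gamma})$, with $w(0)=0$. Since $w^2(\alpha t)=w(t)$ and $w'\ge0$, this is a supersolution, and it has rate $\lambda$. Lemmas~\ref{barrier} and~\ref{iteration} give $\tilde v_\lambda\in[v_\lambda]$ with $0\le\tilde v_\lambda\le w$. Thus $\tilde v_\lambda\to0$ boundedly as $\lambda\to\infty$. By Proposition~\ref{range}, $R(\lambda)=\M[\tilde v_\lambda]\to\M[0]=R_\alpha$. \qed

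\subsection{Proof of Theorem~\ref{main}}
Every solution belongs to a tail class, so part (i) follows from Corollary~\ref{extremal}.

By Theorem~\ref{profiles}(i), a solution has rate $\lambda\in\R$ if and only if it has the constant profile $\lambda$. Restrict $R$ to constants. The solution $u\equiv1$ has rate $0$, so $R_\alpha>R(0)\ge1$. Thus $I=\{\lambda\in\R:R(\lambda)>-\infty\}$ is an open interval containing $[0,\infty)$. On $I$, the function $R$ is continuous, concave and strictly increasing, with limit $R_\alpha$ at $\infty$. It tends to $-\infty$ at the left end of $I$, by continuity if that end is finite and by concavity otherwise.

Let $\Lambda:(-\infty,R_\alpha)\to I$ be its inverse. Then $\Lambda$ has the stated properties, and part (ii) is Theorem~\ref{profiles}(ii). Every rate $\lambda>0$ occurs if and only if $u_0\le\inf_{\lambda>0}R(\lambda)=R(0)$. So $r_\alpha=R(0)=\M[1]$, and it remains to compare this number with $1$.

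$\bullet$ \emph{The case $\alpha\ne2$.} Let $w=1+\epsilon g$ with $\epsilon=(\alpha-2)/(2C_\alpha)$. By \eqref{gbound} and \eqref{geq}, we have $w(0)=1$, $w-1=O(e^{-t})$, and
\[
\D w(t)=\frac{(\alpha-2)^2}{2C_\alpha}\,g(\alpha t)\Big(1-\frac{g(\alpha t)}{2C_\alpha}\Big)\ge0 .
\]
This is not identically zero, so Proposition~\ref{comparison} gives $r_\alpha>1$.

$\bullet$ \emph{The case $\alpha=2$.} Let $1+d$ be a solution in $[1]$. Then $d=O(e^{-t})$ and $d'+d=2d(2t)+d^2(2t)$. Integrating over $(0,\infty)$, as is done for $d(0)=0$ in \cite{Err,HTW}, gives
\[
d(0)=-\frac12\int_0^\infty d^2(t)\,dt\le0 .
\]
Hence $r_2=1$. \qed

\section{Solution processes and the proof of Theorem~\ref{process}}\label{stoch}
Suppose that $X\ge0$ is a solution process with finite mean. Conditioning on $T_\theta$ and using Tonelli's theorem shows that $\EXP X$ satisfies \eqref{mild}, so it is a solution. If $X$ is any solution process for $u_0$, then $|X|$ is one for $|u_0|$. This proves part (iii), by Theorem~\ref{main}(i). It also justifies the same conditioning for integrable processes of either sign.

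\subsection{The process \texorpdfstring{$X_{u_0,\lambda}$}{X}}
Let $M_k=\max_{|\nu|=k}T_\nu$. Since $\P(M_k>k\ln2+x)\le e^{-x}$, the sum $\sum_k\alpha^{-k}M_k$ has finite moments of all orders. So, almost surely, $B_{\xi|n}\uparrow\Theta_\xi$ uniformly in $\xi$, the map $\xi\mapsto\Theta_\xi$ is continuous, and $\K$ is compact. Moreover, $L=\max\K$ has finite moments of all orders.

Suppose that $t\notin\K$, and let $\delta=\operatorname{dist}(t,\K)>0$. By uniform convergence, for all large $n$ and all $\xi$,
\begin{equation}\label{resolved}
B_{\xi|n}<t\iff\Theta_\xi<t,\qquad\text{and in that case }\ t-B_{\xi|n}\ge\delta .
\end{equation}
Thus no particle of generation $n$ or more is counted in $N(t)$. Both $N(t)$ and $W(t)$ are therefore finite, and \eqref{Xdef} is well defined.

If $T_\theta\ge t$, then almost surely $t\notin\K$, $N(t)=1$ and $W(t)=0$. If $T_\theta<t$, put $\tau=\alpha(t-T_\theta)$. A ray starting with $j\in\{1,2\}$ satisfies $t-\Theta_{j\xi}=\alpha^{-1}(\tau-\Theta^{(j)}_\xi)$. Hence $t\notin\K$ if and only if $\tau\notin\K^{(1)}\cup\K^{(2)}$. Since $\alpha^\gamma=2$,
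\[
N(t)=N^{(1)}(\tau)+N^{(2)}(\tau),\qquad W(t)=W^{(1)}(\tau)+W^{(2)}(\tau).
\]
So $X_{u_0,\lambda}$ satisfies \eqref{recursion}.

\begin{lem}\label{sandwich}
Let $u_0\ge0$, $\lambda\in\R$, and $m=\EXP X_{u_0,\lambda}\in[0,\infty]$.
\begin{enumerate}[(i)]
\item $m(t)\ge1-\lambda t^{-\gamma}-o(t^{-\gamma})$.
\item $m\le u$ for every solution $u$ with initial value $u_0$ and rate $\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Fix $0<\epsilon<1$. On $[L\le\epsilon t]$ we have $t\notin\K$, $N(t)=0$ and $1\le t^\gamma W(t)\le(1-\epsilon)^{-\gamma}$. Using $e^{-x}\ge1-x$, we get
\[
m(t)\ge\Big(1-\lambda t^{-\gamma}-|\lambda|\big((1-\epsilon)^{-\gamma}-1\big)t^{-\gamma}\Big)\,\P(L\le\epsilon t).
\]
Since $\P(L>\epsilon t)=o(t^{-\gamma})$ and $\epsilon$ is arbitrary, (i) follows.

(ii) Note that $u\ge0$. Let $N_n(t)$ be the number of $\nu$ with $|\nu|<n$ and $B_\nu<t\le\Theta_\nu$. Consider the stochastic Picard iterates, in the sense of \cite{DTW,DPTW}, with ground state $u$:
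\[
X_n(t)=u_0^{N_n(t)}\prod_{|\nu|=n,\ B_\nu<t}u\big(\alpha^n(t-B_\nu)\big).
\]
Conditioning on the generations before $n$ and using \eqref{mild} gives $\EXP X_{n+1}(t)=\EXP X_n(t)$. Hence $\EXP X_n(t)=u(t)$ for all $n$.

On $[t\notin\K]$, we have $N_n(t)=N(t)$ for large $n$. Also, $\ln u(s)=-(\lambda+o(1))s^{-\gamma}$ as $s\to\infty$, and $\alpha^{-n\gamma}=2^{-n}$. By \eqref{resolved}, as $n\to\infty$ the logarithm of the product is
\[
-(\lambda+o(1))\int_{\{\Theta_\xi<t\}}(t-B_{\xi|n})^{-\gamma}\mu(d\xi)\longrightarrow-\lambda W(t).
\]
Thus $\liminf X_n(t)\ge X_{u_0,\lambda}(t)$ almost surely, and Fatou's lemma gives (ii).
\end{proof}

\subsection{Completing the proof of Theorem~\ref{process}}
The condition in part (i) is equivalent to $|u_0|\le R(\lambda)$.

First let $u_0\ge0$. If $u_0\le R(\lambda)$, there is a solution with initial value $u_0$ and rate $\lambda$. Lemma~\ref{sandwich} then shows that $m$ is finite, has rate $\lambda$, and is the smallest such solution. Conversely, if $m$ is finite, it is a solution, and Lemma~\ref{sandwich}(i) and \eqref{criterion} give $u_0\le R(\lambda)$.

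For $\Lambda(u_0)\le\lambda'<\lambda$, we have $0\le u_\lambda\le u_{\lambda'}$ because $W\ge0$. These three solutions of $\D u=0$ are distinct, so Lemma~\ref{strong} makes both inequalities strict for $t>0$. This proves part (ii), and part (i) for $u_0\ge0$.

For $u_0<0$, the integrability criterion follows from $|X_{u_0,\lambda}|=X_{|u_0|,\lambda}$. When it holds, we use
\[
|X_{u_0,\lambda}-X_{0,\lambda}|=X_{|u_0|,\lambda}-X_{0,\lambda}.
\]
The means of the two processes on the right both have rate $\lambda$. Hence so does $\EXP X_{u_0,\lambda}$. \qed

\section{Variational formulas and the proof of Theorem~\ref{variational}}\label{dual}
Fix $k\in\{0,1\}$, and let $u$ be the member of $[k]$ with $u(0)=\M[k]$. Thus $u(0)=R_\alpha$ if $k=0$, and $u(0)=r_\alpha$ if $k=1$. In both cases $u>0$. For a solution $q$ and $\psi\in C^1[0,\infty)$, put
\[
A_q\psi(t)=\psi(t)-\psi'(t)-\tfrac2\alpha\,q(t)\psi(t/\alpha).
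\]
If $q+d$ is also a solution, then $d'+d=(2qd+d^2)(\alpha t)$. Multiplying by $\psi$ and integrating over $[0,T]$ gives
\begin{equation}\label{green}
d(0)=\psi(T)d(T)+\int_0^T\Big(d\,A_q\psi-\frac{\psi(t/\alpha)}\alpha d^2\Big)dt-\frac1\alpha\int_T^{\alpha T}\psi(t/\alpha)(2q+d)d\,dt .
\end{equation}
If $d=O(e^{-t})$ and $\psi=O(e^t)$, the last integral tends to zero as $T\to\infty$.

Take $q=k$, $d=u-k$ and $\psi\in\Psi$. Completing the square in \eqref{green} and letting $T\to\infty$ yields
\begin{equation}\label{weak}
\M[k]\le k+\frac\alpha4\int_0^\infty\frac{(A_k\psi)^2(t)}{\psi(t/\alpha)}\,dt,\qquad\text{with equality if and only if }A_u\psi\equiv0 .
\end{equation}
The equation $A_u\psi=0$ with $\psi(0)=1$ involves only past values of $\psi$. It is a linear Volterra equation, so it has a unique solution on $[0,\infty)$. Both formulas in Theorem~\ref{variational} now follow from the next lemma.

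\begin{lem}
The solution of $A_u\psi=0$ with $\psi(0)=1$ belongs to $\Psi$.
\end{lem}
\begin{proof}
Suppose that $\psi$ has a first zero $T$. For $0\le b<u(0)$, Lemma~\ref{iteration} gives $u_b\in[u]$ with $u_b(0)=b$ and $0\le u_b\le u$. Put $z=u-u_b$. Then $e^tz$ is positive and nondecreasing. By \eqref{green} with $q=u$ and $d=-z$,
\[
\int_0^T\psi(t/\alpha)z^2\,dt=\alpha z(0)+\int_T^{\alpha T}\psi(t/\alpha)(u+u_b)z\,dt\ge\int_T^{\alpha T}\psi(t/\alpha)\,uz\,dt .
\]
The left side is at most $C_1z(T)^2$ and the right side is at least $C_2z(T)$, with $C_1,C_2>0$ independent of $b$. So $z(T)\ge C_2/C_1$.

On the other hand, write $u_b=u^{c(b)}$ as in Lemma~\ref{line}. The function $c\mapsto u^c(0)$ is continuous and tends to $-\infty$ as $|c|\to\infty$. By Corollary~\ref{extremal}, its only maximizer is $c=0$. Hence $c(b)\to0$ as $b\uparrow u(0)$, and $z(T)\to0$ by Lemma~\ref{line}(ii). This contradiction shows that $\psi>0$.

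It follows that $e^{-t}\psi$ decreases to a limit $\ell\ge0$. It remains to show that $\ell=0$. For small $c>0$ we have $0\le u^c(0)\le u(0)$, so $|u|,|u^c|\le K=K(\alpha,0)$ by Lemma~\ref{apriori}. Let $d=u^c-u$ and $H(t)=\sup_{s\ge t}e^s|d(s)|$. By \eqref{Yprime},
\[
H(t)\le c+2K\int_t^\infty e^{(1-\alpha)s}H(s)\,ds ,
\]
and Gronwall's inequality gives $H(0)\le c\,e^{2K/(\alpha-1)}$. Letting $T\to\infty$ in \eqref{green} with $q=u$, we get
\[
0\ge d(0)=\ell c-\frac1\alpha\int_0^\infty\psi(t/\alpha)\,d^2\,dt\ge\ell c-Cc^2 ,
\]
with $C$ independent of $c$. Letting $c\downarrow0$ gives $\ell=0$.
\end{proof}

To prove \eqref{bounds}, take $k=0$ and $\psi=e^{-t}$ in \eqref{weak}. This gives
\[
R_\alpha\le\alpha\int_0^\infty e^{-(2-1/\alpha)t}\,dt=\frac{\alpha^2}{2\alpha-1}.
\]
Equality would require $u=\alpha e^{-(1-1/\alpha)t}$, which is not $O(e^{-t})$.

The bound $R_\alpha>1$ is part of Theorem~\ref{main}. Finally, let $A=\alpha-\frac12$ and $w=A\big(e^{-t}-\frac12e^{-2\alpha t}\big)$. Then $0<w<Ae^{-t}$ and $w'+w=A^2e^{-2\alpha t}$, so $\D w>0$. Proposition~\ref{comparison} gives $R_\alpha>w(0)=(2\alpha-1)/4$, which is the lower bound of \cite{DTW} with strict inequality. \qed

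\begin{thebibliography}{99}
\bibitem{AS} D.~Aldous and P.~Shields, \emph{A diffusion limit for a class of randomly-growing binary trees}, Probab. Theory Related Fields \textbf{79} (1988), 509--542.

\bibitem{A} K.~B. Athreya, \emph{Discounted branching random walks}, Adv. in Appl. Probab. \textbf{17} (1985), 53--66.

\bibitem{BCMR} H.~Brezis, T.~Cazenave, Y.~Martel and A.~Ramiandrisoa, \emph{Blow up for $u_t-\Delta u=g(u)$ revisited}, Adv. Differential Equations \textbf{1} (1996), 73--90.

\bibitem{Err} R.~Dascaliuc, T.~N. Pham, E.~Thomann and E.~C. Waymire, \emph{Errata to Stochastic explosion and non-uniqueness for $\alpha$-Riccati equation}, arXiv:2303.05482.

\bibitem{DPTW} R.~Dascaliuc, T.~N. Pham, E.~Thomann and E.~C. Waymire, \emph{Transformation of stochastic recursions and critical phenomena in the analysis of the Athreya-Aldous-Shields cascade and related mean flow equations}, arXiv:2411.00629.

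\bibitem{DTW} R.~Dascaliuc, E.~Thomann and E.~C. Waymire, \emph{Stochastic explosion and non-uniqueness for $\alpha$-Riccati equation}, J. Math. Anal. Appl. \textbf{476} (2019), 53--85.

\bibitem{HTW} N.~Hale, E.~Thomann and J.~A.~C. Weideman, \emph{Approximate solutions to a nonlinear functional differential equation}, arXiv:2401.11733.

\bibitem{Ka} S.~Kaplan, \emph{On the growth of solutions of quasi-linear parabolic equations}, Comm. Pure Appl. Math. \textbf{16} (1963), 305--330.

\bibitem{KM} T.~Kato and J.~B. McLeod, \emph{The functional-differential equation $y'(x)=ay(\lambda x)+by(x)$}, Bull. Amer. Math. Soc. \textbf{77} (1971), 891--937.

\bibitem{LS} Y.~Le Jan and A.~S. Sznitman, \emph{Stochastic cascades and 3-dimensional Navier-Stokes equations}, Probab. Theory Related Fields \textbf{109} (1997), 343--366.

\bibitem{M} Y.~Martel, \emph{Uniqueness of weak extremal solutions of nonlinear elliptic problems}, Houston J. Math. \textbf{23} (1997), 161--168.
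\end{thebibliography}
\end{document}
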